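\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pv}{\operatorname{p.v.}}

\title[Dissipative Hou--Luo model]{On the Hou--Luo model with fractional dissipation: the sharp order of viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hou--Luo system is a one-dimensional model for the boundary dynamics of the 2D Boussinesq and 3D axisymmetric Euler equations. We study it on the circle, with viscosity $\nu\Lambda^\alpha$ and thermal diffusion $\kappa\Lambda^\beta$. For $\kappa=0$ we find the exact order of viscosity needed to prevent singularities. If $1\le\alpha\le2$, all smooth solutions are global. If $0<\alpha<1$, every solution with the Luo--Hou symmetry and sign conditions and with nonconstant temperature blows up in finite time, however small the data and however large $\nu$. For $\kappa>0$ we obtain blowup from concentrated data whenever $3\beta<1$ and $\alpha+2\beta<1$. The main tool is a pointwise weighted inequality in which the viscous term absorbs the logarithmic singularity of the Biot--Savart law.
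\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the dissipative Hou--Luo system
\begin{equation}\label{main}
\begin{cases}
\partial_t\omega+u\,\partial_x\omega=\partial_x\theta-\nu\Lambda^\alpha\omega,\\
\partial_t\theta+u\,\partial_x\theta=-\kappa\Lambda^\beta\theta,\\
u=-\Lambda^{-1}\omega
\end{cases}
\end{equation}
on the circle $\T=\R/2\pi\Z$. Here $\Lambda=(-\partial_{xx})^{1/2}$, $\nu,\kappa\ge0$, $0<\alpha\le2$ and $0<\beta<2$. The vorticity $\omega$ has mean zero, and $\partial_xu=H\omega$, where $H$ is the Hilbert transform. For $\nu=\kappa=0$ the system was proposed by Luo and Hou \cite{LH} to describe the singularity which they computed on the wall of an axisymmetric Euler flow. It also models the boundary dynamics of the inviscid Boussinesq equations; see \cite[Section 2]{CHKLSY}. With dissipation, \eqref{main} is the one-dimensional counterpart of the fractional Boussinesq system
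\begin{equation}\label{bous}
\partial_t\omega+u\cdot\nabla\omega=\partial_{x_1}\theta-\nu\Lambda^\alpha\omega,\quad
\partial_t\theta+u\cdot\nabla\theta=-\kappa\Lambda^\beta\theta,\quad
u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}

Much is known about \eqref{main} in the inviscid case. Following the work \cite{CKY} on a simplified system, Choi, Hou, Kiselev, Luo, \v Sver\'ak and Yao \cite{CHKLSY} proved that smooth solutions can blow up. Their result was extended to perturbed Biot--Savart laws in \cite{DKX}. Chen, Hou and Huang \cite{CHH} gave a computer-assisted proof of asymptotically self-similar blowup on the line. We refer to \cite{HQWW,HuLi} for later work on self-similar singularities.

For \eqref{bous}, one derivative of dissipation is regarded as critical. Hmidi, Keraani and Rousset \cite{HKR} proved global wellposedness in the plane for $\nu>0$, $\alpha=1$, $\kappa=0$. Parts of the line $\alpha+\beta=1$ are treated in \cite{JMWZ,LWXY}. This raises the question whether the Hou--Luo singularity survives every viscosity of order less than one.

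To our knowledge, blowup has not been proved for \eqref{main} with any $\nu,\alpha>0$, and each of the two inviscid methods meets an obstacle. The proof in \cite{CHKLSY} tests the vorticity equation against $\theta\cot(x/2)$. Viscosity then puts $\Lambda^\alpha$ on this test function and produces a term of higher order with no sign. The solutions of \cite{CHH} concentrate on the length scale $(T-t)^{\lambda}$ with $\lambda\approx2.9987$. On that scale viscosity is negligible only if $\alpha\lambda<1$. Thus a perturbative argument, such as the one in \cite{Ch} for the generalized Constantin--Lax--Majda equation, cannot be expected to go past $\alpha\approx1/3$.

We answer the question for \eqref{main} in the whole range of $\alpha$. Let $\cP$ be the set of odd functions in $C^\infty(\T)$ which are nonnegative on $[0,\pi]$. The conditions $\omega_0,\theta_0'\in\cP$ are the symmetry and sign conditions of \cite{CHKLSY}. Our results are the following three theorems.

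\begin{thm}[Finite time blowup for supercritical viscosity]\label{thm1}
Let $0<\alpha<1$, $\nu>0$ and $\kappa=0$. If $\omega_0,\theta_0'\in\cP$ and $\theta_0$ is not constant, then the smooth solution of \eqref{main} with data $(\omega_0,\theta_0)$ has a finite lifespan $T^*$, and
\[
\int_0^{T^*}\|\partial_xu(t)\|_\infty\,dt=\infty .
\]
\end{thm}

There is no condition on the size of the data. For instance, $\omega_0=0$, $\theta_0=-\varepsilon\cos x$ leads to blowup for every $\varepsilon>0$.

\begin{thm}[Finite time blowup with thermal diffusion]\label{thm2}
Let $0<\alpha<1$, $\nu>0$, $\kappa\ge0$ and
\begin{equation}\label{range}
0<\beta<h<h_*:=\min\Big\{\frac13,\frac{1-\alpha}2\Big\}.
\end{equation}
There is a constant $C_*=C_*(\alpha,\beta,h,\nu,\kappa)$ with the following property. Suppose that $\omega_0,\theta_0'\in\cP$, put $A=\theta_0(\pi)-\theta_0(0)$, and assume that
\begin{equation}\label{large}
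M_0:=\sup_{0<x\le\pi}\frac{\theta_0(x)-\theta_0(0)}{x^h}\ge C_*(1+A).
\end{equation}
Then the lifespan of the smooth solution of \eqref{main} is at most $A/M_0$.
\end{thm}

Condition \eqref{large} can be met with any $A>0$, by letting $\theta_0$ rise close enough to the origin. The theorem includes the case of equal orders $\alpha=\beta<1/3$.

\begin{thm}[Global wellposedness for critical and subcritical viscosity]\label{thm3}
Let $1\le\alpha\le2$, $\nu>0$, $\kappa\ge0$ and $0<\beta<\alpha$. For all $\omega_0,\theta_0\in C^\infty(\T)$ with $\int_\T\omega_0=0$, the system \eqref{main} has a unique solution in $C^\infty([0,\infty)\times\T)$.
\end{thm}

Theorems \ref{thm1} and \ref{thm3} show that $\alpha=1$ is the exact threshold when $\kappa=0$.

\begin{rem}
We do not claim that \eqref{range} is optimal for $\kappa>0$. We also obtain no description of the singularity, and no result on \eqref{bous} itself. The two exponents in \eqref{range} have a simple meaning. The exponent $1/3$ is that of an explicit cusp solution of the inviscid system on the line \cite{HR}. If instead the inertia of the fluid is dropped, then $u=\nu^{-1}\Lambda^{-\alpha}H\theta$. The temperature then solves an equation of C\'ordoba--C\'ordoba--Fontelos type \cite{CCF}, for which $(1-\alpha)/2$ is the exponent singled out in \cite{SV}. At $\alpha=0$ this is the bound of Li and Rodrigo \cite{LR}.
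\end{rem}

To prove Theorem \ref{thm2} we show that the H\"older quotient in \eqref{large} doubles in a short time. Arguments which follow the temperature from one scale to the next were used in \cite{Ki,CKY,SV}. The new difficulty is to show that a temperature difference which stays at some scale generates a compressing velocity at that scale. Since the vorticity diffuses, it cannot be followed along trajectories. If one uses a fixed cutoff instead, the flux of vorticity through the cutoff is uncontrolled, because the kernel of $\Lambda^{-1}$ is unbounded. Our remedy is to touch the weighted primitive $\int_x^\pi\omega\cot(y/2)\,dy$ from below by a straight line. At the point of contact the viscous term has a favorable part, and this part is more singular than the velocity. The precise statement involves the quantity
\begin{equation}\label{W}
W(x)=\int_0^\pi\frac{\sin y}{x^2+y^2}\,\omega(y)\,dy,
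\end{equation}
which measures the rate of compression at scale $x$.

\begin{prop}[A pointwise weighted inequality]\label{prop}
Let $0<\alpha<1$, $\omega\in\cP$, $0<x\le1$ and $B>0$. Suppose that
\begin{equation}\label{onesided}
\int_x^y\omega(z)\,dz\le B(y-x)\qquad\text{for }x<y<2x .
\end{equation}
Then for every $\lambda>0$,
\begin{multline}\label{key}
x^\alpha\int_x^\pi\Lambda^\alpha\omega(y)\cot\frac y2\,dy+\lambda\,\frac{\Lambda^{-1}\omega(x)}x\\
\le C_\alpha(1+\lambda)\big(B+\log(2+\lambda)\,W(x)\big),
\end{multline}
where $C_\alpha\ge1$ depends only on $\alpha$.
\end{prop}

\begin{rem}
The inequality is false if the first term on the left is omitted. Indeed, let $\omega$ concentrate to a point mass just to the left of $x$. Then $\Lambda^{-1}\omega(x)\to\infty$, while the right side stays bounded. So our proof of blowup needs $\nu>0$. It is also important that the loss in $\lambda$ is only logarithmic. In the application $\lambda$ is a local Reynolds number, which is large at small scales when $\alpha<1/3$.
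\end{rem}

For Theorem \ref{thm3} we subtract from $\omega$ the part which is slaved to $\theta$. This idea is due to \cite{HKR}, and the version involving both dissipations is used in \cite{LWXY}. The velocity in \eqref{main} is compressible, so the $L^p$ estimates used for \eqref{bous} are not available. We work in $L^\infty$ instead. We use the bound on the total variation of $\theta$, together with the size of the dissipation at an extremum, in the spirit of \cite{KNV,CV}.

Section \ref{sec2} contains the local theory and the proof of Theorem \ref{thm3}. The kernel estimates are collected in Section \ref{sec3}. Proposition \ref{prop} and the two blowup theorems are proved in Section \ref{sec4}.

\subsection*{Notations}
The letters $C$ and $c$ stand for positive constants which may change from line to line, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. The operators $\Lambda^\gamma$ and $H$ have the symbols $|k|^\gamma$ and $-i\sgn k$ for $k\ne0$, and they annihilate constants. Thus
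\begin{equation}\label{BS}
\Lambda^{-1}f(x)=-\frac1\pi\int_\T f(y)\log\Big|2\sin\frac{x-y}2\Big|\,dy .
\end{equation}
For $0<\gamma<2$ we have (see \cite{CC})
\begin{equation}\label{frac}
\Lambda^\gamma f(x)=\pv\int_\T\big(f(x)-f(y)\big)K_\gamma(x-y)\,dy,\qquad
K_\gamma(z)=\sum_{n\in\Z}\frac{c_\gamma}{|z+2\pi n|^{1+\gamma}},
\end{equation}
with $c_\gamma>0$. The kernel $K_\gamma$ is strictly convex on $(0,2\pi)$ and symmetric about $\pi$, so it is strictly decreasing on $(0,\pi]$. The difference $K_\gamma(z)-c_\gamma|z|^{-1-\gamma}$ is bounded on $[-\pi,\pi]$.

\section{Local and global regularity}\label{sec2}

No symmetry is assumed in this section, and $|x-y|$ denotes the distance on $\T$. We start with the local theory, which follows from the usual energy method.

\begin{thm}[Local wellposedness and continuation criterion]\label{local}
Let $\omega_0,\theta_0\in C^\infty(\T)$ with $\int_\T\omega_0=0$. Then \eqref{main} has a unique smooth solution on a maximal interval $[0,T^*)$, and
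\begin{equation}\label{apriori}
\min\theta_0\le\theta(t,x)\le\max\theta_0,\qquad\|\partial_x\theta(t)\|_1\le\|\theta_0'\|_1 .
\end{equation}
If $T^*<\infty$, then $\int_0^{T^*}\|\partial_xu(t)\|_\infty\,dt=\infty$.
\end{thm}

\begin{proof}
The function $g=\partial_x\theta$ solves
\begin{equation}\label{geq}
\partial_tg+\partial_x(ug)+\kappa\Lambda^\beta g=0 .
\end{equation}
It suffices to solve the system for $(\omega,g)$, since the mean of $\theta$ is then found by integrating in time. The mean of $\omega$ remains zero because $\int u\,\partial_x\omega=-\int\omega H\omega=0$.

For an integer $k\ge1$ let $E_k=\|\omega\|_{H^k}^2+\|g\|_{H^k}^2$. Differentiate the equations up to $k$ times, integrate the top order transport terms by parts, and drop the dissipation. The remaining nonlinear terms are products of derivatives of $\partial_xu=H\omega$ with derivatives of $\omega$ or $g$, of total order at most $k$. The Gagliardo--Nirenberg inequality therefore gives
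\begin{equation}\label{energy}
E_k'\le C_k\big(1+\|\partial_xu\|_\infty+\|\omega\|_\infty+\|g\|_\infty\big)E_k
\le C_k'\big(1+E_1^{1/2}\big)E_k .
\end{equation}
The same bounds hold for the Fourier--Galerkin approximations. By compactness we get a smooth solution on a time interval depending only on $E_1(0)$. The $L^2$ estimate for the difference of two solutions $(\omega,g)$ gives uniqueness.

The first part of \eqref{apriori} is the maximum principle. For the second part, multiply \eqref{geq} by $\sgn g$. The transport term integrates to zero. Moreover $\int\sgn(g)\Lambda^\beta g\ge0$, by symmetrizing \eqref{frac} as in the positivity lemma of \cite{CC} and \cite[Lemma 2.1]{DL}.

The maximum principle also yields
\[
\|g(t)\|_\infty\le\|g(0)\|_\infty\exp\int_0^t\|\partial_xu\|_\infty\,ds,\qquad
\|\omega(t)\|_\infty\le\|\omega_0\|_\infty+\int_0^t\|g\|_\infty\,ds .
\]
So if $T^*$ and $\int_0^{T^*}\|\partial_xu\|_\infty\,dt$ are both finite, then every $E_k$ is bounded by \eqref{energy}, and the solution extends past $T^*$.
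\end{proof}

For the rest of this section the parameters are as in Theorem \ref{thm3}. Fix $k_0\ge1$ such that $\kappa|k|^\beta\le\frac\nu2|k|^\alpha$ for $|k|>k_0$. Let $\cR$ be the Fourier multiplier with symbol
\[
\frac{ik}{\nu|k|^\alpha-\kappa|k|^\beta}\,\mathbf 1_{|k|>k_0}.
\]
Put $a=1/\nu$ if $\alpha=1$, and $a=0$ if $\alpha>1$.

\begin{lem}\label{lemR}
There is $\delta\in(0,1)$ such that $\cR+aH$ and $H(\cR+aH)$ are convolution operators with kernels bounded by $C|z|^{\delta-1}$ for $|z|\le\pi$. In particular, $H\cR$ is bounded on $L^\infty(\T)$.
\end{lem}

\begin{proof}
Take $\delta=(\alpha-1)/2$ if $\alpha>1$, and $\delta=1-\beta$ if $\alpha=1$. The symbol $\sigma$ of either operator satisfies
\[
|\sigma(k)|\le C(1+|k|)^{-\delta},\qquad|\sigma(k+1)-\sigma(k)|\le C(1+|k|)^{-1-\delta}.
\]
In the series $\sum\sigma(k)e^{ikz}$, estimate the terms with $|k|\le1/|z|$ directly and sum the others by parts. This shows that the partial sums converge for $z\ne0$ and are bounded by $C|z|^{\delta-1}$. Hence they converge in $L^1$, which proves the first assertion. The second follows because $-H^2f$ is $f$ minus its mean.
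\end{proof}

\begin{lem}\label{leminc}
Let $f\in C^\infty(\T)$, $v=\Lambda^{-1}f$ and $d=|x-y|>0$. Then
\[
\frac{|v(x)-v(y)|}d\le C\|f\|_\infty+C\int_{d<|z|<\pi}\frac{|f(x)-f(x+z)|}{|z|}\,dz .
\]
\end{lem}

\begin{proof}
The function $Q(z)=\log|\sin\frac{x-z}2|-\log|\sin\frac{y-z}2|$ has mean zero. So by \eqref{BS},
\[
v(x)-v(y)=\frac1\pi\int_\T\big(f(x)-f(z)\big)Q(z)\,dz .
\]
The integral of $|Q|$ over $\{|z-x|\le2d\}$ is at most $Cd$. Outside this set, the mean value theorem gives $|Q(z)|\le Cd/|z-x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $T^*<\infty$. Constants may now depend on the parameters and on the data. Let $\Gamma=\omega-\cR\theta$, and let $P$ be the projection onto the frequencies $|k|\le k_0$. Since $(\nu\Lambda^\alpha-\kappa\Lambda^\beta)\cR=(1-P)\partial_x$, we have
\begin{equation}\label{Gamma}
\partial_t\Gamma+u\,\partial_x\Gamma+\nu\Lambda^\alpha\Gamma=F,\qquad
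F:=P\partial_x\theta+\cR(u\,\partial_x\theta)-u\,\cR\partial_x\theta .
\end{equation}
Lemma \ref{lemR} and \eqref{apriori} give
\begin{equation}\label{ux}
\partial_xu=H\Gamma+H\cR\theta,\qquad\|H\cR\theta\|_\infty\le C,
\end{equation}
and
\[
|F(x)|\le C+C\int_\T\big(a+|x-y|^\delta\big)\frac{|u(x)-u(y)|}{|x-y|}\,|\partial_y\theta(y)|\,dy .
\]
By \eqref{ux}, $u+\Lambda^{-1}\Gamma$ is Lipschitz with constant $C$. We may thus bound the difference quotient of $u$ by Lemma \ref{leminc} with $f=\Gamma$. In particular, it is at most $C(1+\|\Gamma\|_\infty)\log(2\pi/|x-y|)$. Since $\|\partial_x\theta\|_1\le C$, Young's convolution inequality gives
\begin{equation}\label{F2}
\|F\|_2\le C(1+\|\Gamma\|_\infty).
\end{equation}
Using the logarithmic bound for the part with $|x-y|^\delta$, and Lemma \ref{leminc} itself for the part with $a$, we also get
\begin{equation}\label{Fpt}
|F(x)|\le C(1+\|\Gamma\|_\infty)+Ca\int_{-\pi}^\pi\frac{|\Gamma(x)-\Gamma(x+z)|}{|z|}\,dz .
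\end{equation}

\emph{Step 1: $\Gamma$ is bounded.} Let $x$ be a point where $|\Gamma(t,\cdot)|$ is maximal. We treat the case $\Gamma(t,x)\ge0$; the other case is the same. At this point $\partial_x\Gamma=0$ and $\Lambda^\alpha\Gamma\ge0$. If $\alpha>1$, the last term in \eqref{Fpt} is absent. If $\alpha=1$, then $\Gamma(x)-\Gamma(x+z)\ge0$ and $|z|^{-1}\le\varepsilon z^{-2}+\varepsilon^{-1}$, so \eqref{frac} gives
\[
\int_{-\pi}^\pi\frac{|\Gamma(x)-\Gamma(x+z)|}{|z|}\,dz\le C\varepsilon\Lambda\Gamma(x)+C\varepsilon^{-1}\|\Gamma\|_\infty .
\]
We fix $\varepsilon$ so small that the first term is absorbed by the dissipation in \eqref{Gamma}. In both cases we obtain
\[
\frac d{dt}\|\Gamma\|_\infty\le C(1+\|\Gamma\|_\infty)\qquad\text{for a.e. }t .
\]
Hence $\|\Gamma\|_\infty$ is bounded on $[0,T^*)$. By \eqref{ux} and \eqref{F2}, so are $\|\partial_xu\|_2$ and $\|F\|_2$.

\emph{Step 2: $\Gamma\in L^2_tH^1_x$.} Multiply \eqref{Gamma} by $\Lambda\Gamma=H\partial_x\Gamma$. As $\alpha\ge1$,
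\[
\frac12\frac d{dt}\|\Lambda^{1/2}\Gamma\|_2^2+\nu\|\partial_x\Gamma\|_2^2
\le\|F\|_2\|\partial_x\Gamma\|_2+\Big|\int_\T u\,\partial_x\Gamma\,H\partial_x\Gamma\,dx\Big| .
\]
Expand the last integral in Fourier series, and symmetrize in the frequencies $j,l$ of the two copies of $\Gamma$. This produces the factor $\sgn j+\sgn l$. So only pairs with $jl>0$ contribute, and for these $|l|\le|j+l|$. The integral is therefore at most
\[
C\sum_{j,l}|j+l|^{3/4}|\hat u(j+l)|\;|j||\hat\Gamma(j)|\;|l|^{1/4}|\hat\Gamma(l)|
\le C\|\partial_xu\|_2\|\partial_x\Gamma\|_2\|\Lambda^{1/2}\Gamma\|_2 .
\]
In the last step we applied H\"older's inequality, and the embedding $H^{1/4}\subset L^4$ for the functions with Fourier coefficients $|k|^{3/4}|\hat u(k)|$ and $|k|^{1/4}|\hat\Gamma(k)|$. Gronwall's inequality now gives $\int_0^{T^*}\|\partial_x\Gamma\|_2^2\,dt<\infty$.

Finally, $\|\partial_xu\|_\infty\le C(1+\|\partial_x\Gamma\|_2)$ by \eqref{ux}. This contradicts the criterion in Theorem \ref{local}.
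\end{proof}

\section{Auxiliary lemmas}\label{sec3}

From now on $0<\alpha,\beta<1$. For $0<\gamma<1$ and distinct $y,z\in(0,\pi)$, put
\[
k_\gamma(y,z)=K_\gamma(y-z)-K_\gamma(y+z).
\]
Then $k_\gamma\ge0$, because $|y-z|\le\min\{y+z,2\pi-y-z\}$. For odd $f$, formula \eqref{frac} reads
\begin{equation}\label{odd}
\Lambda^\gamma f(y)=\int_0^\pi\big(f(y)-f(z)\big)k_\gamma(y,z)\,dz+2f(y)\int_0^\pi K_\gamma(y+z)\,dz .
\end{equation}

\begin{lem}\label{lemsign}
If $\omega_0,\theta_0'\in\cP$, then $\omega(t),\partial_x\theta(t)\in\cP$ for $0\le t<T^*$.
\end{lem}

\begin{proof}
Oddness is preserved by uniqueness. Let $T<T^*$, and let $f$ be a smooth function, odd in $x$, such that $f(0)\in\cP$ and
\[
\partial_tf+u\,\partial_xf+bf+\mu\Lambda^\gamma f\ge0\qquad\text{on }[0,T]\times[0,\pi],
\]
where $b$ is bounded and $\mu\ge0$. We claim that $f\ge0$ on this set. Otherwise, take $C>\sup|b|$ and consider a point where $e^{-Ct}f$ attains its negative minimum over the set. There $t>0$, $0<x<\pi$, $\partial_xf=0$ and $\partial_tf\le Cf$. Also $\Lambda^\gamma f\le0$ by \eqref{odd}. So the left side is at most $(C+b)f<0$, a contradiction. We apply the claim first to $\partial_x\theta$, using \eqref{geq}, and then to $\omega$.
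\end{proof}

Let $\omega\in\cP$. We write $U=-u=\Lambda^{-1}\omega$ and
\begin{equation}\label{N}
N(x)=\int_x^\pi\omega(y)\cot\frac y2\,dy .
\end{equation}
By \eqref{BS},
\begin{equation}\label{UL}
U(x)=\frac1\pi\int_0^\pi L(x,y)\,\omega(y)\,dy,\qquad
L(x,y)=\log\bigg|\frac{\sin\frac{x+y}2}{\sin\frac{x-y}2}\bigg| .
\end{equation}

\begin{lem}\label{lemU}
Let $\omega\in\cP$. Then $x^2W(x)$ is nondecreasing, and for $0<x<\pi$,
\begin{equation}\label{UW}
U(x)\ge W(x)\sin x,\qquad N(x/2)\le CW(x).
\end{equation}
Moreover, for $0<x\le1$ and $0<y<\pi$,
\begin{equation}\label{Lup}
L(x,y)\le
\begin{cases}
\log\dfrac{5x}{|x-y|},&x/2<y<2x,\\[2ex]
\dfrac{Cx\sin y}{x^2+y^2},&\text{otherwise}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The monotonicity is clear from \eqref{W}. We have $\sin^2\frac{x+y}2-\sin^2\frac{x-y}2=\sin x\sin y$. The inequalities $1-s^{-1}\le\log s\le s-1$ with $s=e^{2L}$ therefore give
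\[
\frac{\sin x\sin y}{2\sin^2\frac{x+y}2}\le L(x,y)\le\frac{\sin x\sin y}{2\sin^2\frac{x-y}2}.
\]
Since $2\sin^2\frac{x+y}2\le x^2+y^2$, the left inequality yields the bound for $U$. Since $|\sin\frac{x-y}2|\ge|x-y|/\pi$, the right inequality yields the second line of \eqref{Lup}. The first line of \eqref{Lup} follows directly from \eqref{UL}. Finally,
\[
\cot\frac y2=\frac{\sin y}{2\sin^2\frac y2}\le\frac{C\sin y}{x^2+y^2}\qquad\text{for }\frac x2\le y\le\pi,
\]
which gives the bound for $N$.
\end{proof}

The next lemma is due to Choi, Hou, Kiselev, Luo, \v Sver\'ak and Yao \cite{CHKLSY}. We include a short proof.

\begin{lem}\label{lemquad}
If $\omega\in\cP$ and $0<b<\pi$, then
\[
\int_b^\pi\omega(x)\,\partial_x\Big(u(x)\cot\frac x2\Big)\,dx\ge0 .
\]
\end{lem}

\begin{proof}
Put $p=\tan\frac x2$ and $q=\tan\frac y2$. Then
\[
L=\log\Big|\frac{p+q}{p-q}\Big|=\operatorname{artanh}\frac{2pq}{p^2+q^2}\ge\frac{2pq}{p^2+q^2}.
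\]
Differentiating \eqref{UL}, we see that the integral in the lemma is the limit as $\varepsilon\to0$ of
\[
\frac1{2\pi}\int_b^\pi\!\!\int_0^\pi\mathbf 1_{|x-y|>\varepsilon}\,G(p,q)\,\omega(x)\omega(y)\,dy\,dx,
\]
where
\[
G(p,q)=(1+p^2)\Big(\frac L{p^2}+\frac{2q}{p(p^2-q^2)}\Big).
\]
In the region $y<b$ we have $q<p$, so $G>0$. The region $y>b$ is symmetric in $x$ and $y$, and
\[
G(p,q)+G(q,p)=\Big(2+\frac1{p^2}+\frac1{q^2}\Big)L-\frac2{pq}\ge0.\qedhere
\]
\end{proof}

The last lemma describes the action of $\Lambda^\alpha$ on the truncated weight in \eqref{N}. The negative bound in its second line is the source of the gain in Proposition \ref{prop}.

\begin{lem}\label{lemphi}
Let $0<x\le1$. Let $\phi$ be the odd $2\pi$-periodic function which equals $\mathbf 1_{y>x}\cot\frac y2$ for $0<y<\pi$. Then, with constants depending only on $\alpha$,
\[
\Lambda^\alpha\phi(y)\le
\begin{cases}
0,&0<y\le x/2,\\
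-c\,x^{-1}(x-y)^{-\alpha},&x/2<y<x,\\
C\,x^{-1}(y-x)^{-\alpha},&x<y<2x,\\
C\,y^{-2-\alpha}\sin y,&2x\le y<\pi .
\end{cases}
\]
\end{lem}

\begin{proof}
We write $K=K_\alpha$ and $k=k_\alpha$.

\emph{Case 1: $0<y<x$.} By \eqref{odd},
\[
\Lambda^\alpha\phi(y)=-\int_x^\pi k(y,z)\cot\frac z2\,dz\le0 .
\]
If $y>x/2$, we keep only the part $x<z<2x-y$ of the integral. There $\zeta=z-y$ satisfies $\zeta<2(x-y)<1$ and $2\zeta\le y+z\le2$. The strict monotonicity of $K$ and its behavior at zero give
\[
k(y,z)\ge K(\zeta)-K(2\zeta)\ge c\,\zeta^{-1-\alpha}\ge c\,(x-y)^{-1-\alpha}.
\]
On this interval, whose length is $x-y$, we also have $\cot\frac z2\ge c/x$. The second line follows.

\emph{Case 2: $x<y\le2$.} Let $d=\min\{y-x,y/2\}$ and $J=(y-d,y+d)\subset(x,3)$. On $J$ we have $0\le\phi\le C/y$, $|\phi'|\le C/y^2$ and $K(y+\cdot)\le Cy^{-1-\alpha}$. Since $\phi$ is odd, \eqref{frac} can be rearranged as
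\begin{align*}
\Lambda^\alpha\phi(y)={}&\int_J\big(\phi(y)-\phi(z)\big)K(y-z)\,dz+\phi(y)\int_{\T\setminus J}K(y-z)\,dz\\
&+\int_J\phi(z)K(y+z)\,dz-\int_{(0,\pi)\setminus J}\phi(z)k(y,z)\,dz .
\end{align*}
The last integral is nonnegative. Hence
\[
\Lambda^\alpha\phi(y)\le C\big(y^{-2}d^{1-\alpha}+y^{-1}d^{-\alpha}+d\,y^{-2-\alpha}\big)\le Cy^{-1}d^{-\alpha}.
\]
This proves the third line, and the fourth line for $y\le2$.

\emph{Case 3: $2<y<\pi$.} Fix an even function $\chi\in C^\infty(\T)$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[3/2,\pi]$. By \eqref{odd}, $\Lambda^\alpha(\chi\phi)(y)\le0$. The function $(1-\chi)\phi$ is smooth, odd, periodic and independent of $x$. So its image under $\Lambda^\alpha$ is a fixed smooth function which vanishes at $\pi$, and it is bounded by $C\sin y$ on $(2,\pi)$.
\end{proof}

\section{Finite time singularities}\label{sec4}

We first prove the weighted inequality. From it we deduce a lower bound for the compression produced by the temperature, and then the two blowup theorems.

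\begin{proof}[Proof of Proposition \ref{prop}]
Put
\[
E_-=x^{\alpha-1}\int_{x/2}^x\frac{\omega(y)}{(x-y)^\alpha}\,dy,\qquad
E_+=x^{\alpha-1}\int_x^{2x}\frac{\omega(y)}{(y-x)^\alpha}\,dy .
\]
Integrating by parts and using \eqref{onesided}, we get $E_+\le B/(1-\alpha)$.

Let $\phi$ be as in Lemma \ref{lemphi}. It has bounded variation and $\alpha<1$, so $|\phi(y)-\phi(z)|K_\alpha(y-z)$ is integrable on $\T^2$. We may therefore move $\Lambda^\alpha$ from $\omega$ to $\phi$. The lemma then gives
\begin{equation}\label{visc}
x^\alpha\int_x^\pi\Lambda^\alpha\omega(y)\cot\frac y2\,dy
=x^\alpha\int_0^\pi\omega\,\Lambda^\alpha\phi\,dy
\le-c_1E_-+CE_++CW(x),
\end{equation}
with $c_1=c_1(\alpha)>0$.

For $0<\varepsilon<1$ we have
\[
\alpha\log\frac x{|x-y|}\le\log\frac1\varepsilon+\varepsilon\Big(\frac x{|x-y|}\Big)^\alpha .
\]
Also $x^{-1}\le C\sin y/(x^2+y^2)$ for $x/2<y<2x$. Thus \eqref{UL} and \eqref{Lup} yield
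\begin{equation}\label{vel}
\frac{U(x)}x\le C\Big(1+\log\frac1\varepsilon\Big)W(x)+C\varepsilon(E_-+E_+).
\end{equation}
Take $\varepsilon=c/(1+\lambda)$, with $c=c(\alpha)$ so small that $C\lambda\varepsilon\le c_1$. Multiply \eqref{vel} by $\lambda$ and add \eqref{visc}. The coefficient of $E_-$ in the sum is nonpositive, and \eqref{key} follows.
\end{proof}

In what follows $\nu>0$, and $(\omega,\theta)$ is the solution with data $\omega_0,\theta_0'\in\cP$. The functions $U$, $N$ and $W$ now depend on $t$. They are nonnegative by Lemma \ref{lemsign}.

\begin{lem}[Persistent buoyancy produces compression]\label{lemstrain}
There are constants $c_0,C_0>0$, depending only on $\alpha$, for which the following holds. Let $I\subset[0,T^*)$ be a compact interval, let $0<\rho\le1$ and $s>0$, and suppose that
\begin{equation}\label{source}
\int_\rho^\pi\partial_y\theta(t,y)\cot\frac y2\,dy\ge s\qquad\text{for all }t\in I .
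\end{equation}
If $B>0$ satisfies
\begin{equation}\label{Bcond}
B^2+\nu\rho^{-\alpha}B\le c_0s,
\end{equation}
then
\begin{equation}\label{strain}
B|I|\le1+C_0\log\Big(2+\frac B\nu\Big)\int_IW(t,\rho)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $c_0=1/(16C_\alpha)$ and $\ell=\log(2+B/\nu)$. Multiply the vorticity equation by $\cot\frac y2$ and integrate over $(x,\pi)$. By Lemma \ref{lemquad}, the transport term contributes
\[
-\int_x^\pi u\,\partial_y\omega\cot\frac y2\,dy
=u(x)\omega(x)\cot\frac x2+\int_x^\pi\omega\,\partial_y\Big(u\cot\frac y2\Big)dy
\ge U\,\partial_xN .
\]
Hence, for $t\in I$ and $0<x\le\rho$,
\begin{equation}\label{Neq}
\partial_tN\ge s+U\,\partial_xN-\nu\int_x^\pi\Lambda^\alpha\omega\cot\frac y2\,dy .
\end{equation}

Consider the nonnegative Lipschitz functions
\[
n(t)=\min_{\rho/2\le x\le\pi}\Big\{N(t,x)+B\Big(\frac{2x}\rho-1\Big)\Big\},\qquad
\tilde n(t)=\min\{n(t),B\}.
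\]
We claim that
\begin{equation}\label{nineq}
\tilde n'(t)\ge\frac s2-C\,\frac sB\,\ell\,W(t,\rho)\qquad\text{for a.e. }t\in I .
\end{equation}

On the set $\{n\ge B\}$ we have $\tilde n'=0$ almost everywhere. On this set $B\le N(t,\rho/2)\le CW(t,\rho)$ by \eqref{UW}. Since $\ell\ge\log2$, the claim holds there if $C$ is large enough.

Now let $t$ be an interior point of $I$ at which $n$ is differentiable and $n(t)<B$. Let $x$ be a point where the minimum is attained. Then $\tilde n'(t)=n'(t)=\partial_tN(t,x)$. Since $N\ge0$, we must have $\rho/2\le x<\rho$. By minimality,
\[
N(t,x)-N(t,y)\le\frac{2B}\rho(y-x)\qquad\text{for }x<y\le\pi .
\]
This has two consequences. First, $\partial_xN(t,x)\ge-2B/\rho\ge-2B/x$. Second, \eqref{onesided} holds with $4B$ in place of $B$, because $\cot\frac z2\ge\cot x\ge1/(2\rho)$ for $0<z<2x$.

We apply Proposition \ref{prop} with $\lambda=2Bx^\alpha/\nu$. Note that $\log(2+\lambda)\le2\ell$ and $W(t,x)\le4W(t,\rho)$. By \eqref{Bcond}, we also have
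\[
\nu x^{-\alpha}(1+\lambda)=\nu x^{-\alpha}+2B\le\frac{2c_0s}B .
\]
Therefore \eqref{Neq} gives
\begin{align*}
\partial_tN(t,x)
&\ge s-\nu x^{-\alpha}\Big(x^\alpha\int_x^\pi\Lambda^\alpha\omega\cot\frac y2\,dy+\lambda\frac{U(t,x)}x\Big)\\
&\ge s-\frac{2c_0C_\alpha s}B\big(4B+8\ell\,W(t,\rho)\big)
=\frac s2-\frac sB\,\ell\,W(t,\rho).
\end{align*}
This proves \eqref{nineq}.

Integrate \eqref{nineq} over $I$, use $0\le\tilde n\le B$, and multiply by $2B/s$. Since $2B^2/s\le2c_0\le1$, we obtain \eqref{strain}.
\end{proof}

For the two remaining proofs we set
\[
\vartheta(t,x)=\theta(t,x)-\theta(t,0),\qquad
M(t)=\sup_{0<x\le\pi}\frac{\vartheta(t,x)}{x^h}.
\]
The function $\vartheta(t,\cdot)$ is even and nondecreasing on $[0,\pi]$. By \eqref{apriori}, $0\le\vartheta\le A=\theta_0(\pi)-\theta_0(0)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
All constants in this proof depend only on $\alpha,\beta,h,\nu,\kappa$. We show that the following statement holds if $C_*$ is large.

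\smallskip
\emph{Claim. If $M:=M(t_0)\ge C_*(1+A)$ and $t_0+A/(2M)<T^*$, then $M(t)\ge2M$ for some $t\in[t_0,t_0+A/(2M)]$.}
\smallskip

The claim implies the theorem. Indeed, if $T^*>A/M_0$, we obtain by induction times $t_j\le(1-2^{-j})A/M_0$ with $M(t_j)\ge2^jM_0$. But $M(t)\le\pi\|\partial_x\theta(t)\|_\infty$ is bounded on $[0,A/M_0]$.

Suppose that the claim fails. Since $\theta(t_0)$ is smooth and $h<1$, the supremum defining $M$ is attained at some $r\in(0,\pi]$. Put $m=\vartheta(t_0,r)=Mr^h$. Then
\begin{equation}\label{rsmall}
r^h\le A/M\le1/C_*,
\end{equation}
so we may assume that $r\le1/4$. Let $I=[t_0,t_0+\varepsilon r^h]$, where $\varepsilon\in(0,1/2]$ is a constant to be fixed in Step 1. By \eqref{rsmall} and our supposition,
\begin{equation}\label{upper}
0\le\vartheta(t,x)\le2M|x|^h\qquad\text{for }t\in I,\ |x|\le\pi .
\end{equation}

\emph{Step 1: a temperature difference persists at scale $r$.} Fix even nonnegative functions $\Psi_1,\Psi_2\in C_c^\infty((-4,4))$ with $\int_0^\infty\Psi_j=1$. We choose $\Psi_1$ supported in $\{1\le|x|\le2\}$, and $\Psi_2\ge1/4$ on $[-2,2]$. Regard $\psi_j(x)=r^{-1}\Psi_j(x/r)$ as functions on $\T$, and let
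\[
\Theta_j(t)=\int_0^\pi\vartheta(t,x)\psi_j(x)\,dx .
\]
Since $u(t,0)=0$, the equation for $\theta$ and \eqref{frac} give
\[
\Theta_j'=\int_0^\pi U\,\partial_x\theta\,\psi_j\,dx-\kappa\int_0^\pi\vartheta\,\Lambda^\beta\psi_j\,dx-2\kappa\int_0^\pi\vartheta\,K_\beta\,dx .
\]
The last integral is at most $CM$, by \eqref{upper} and $h>\beta$. We have $\Lambda^\beta\psi_j\le Cr^{-1-\beta}$ everywhere, and $\Lambda^\beta\psi_j\le0$ on $[4r,\pi]$. So the middle integral is at most $CMr^{h-\beta}\le CM$. Thus, for some constant $C_1\ge1$,
\begin{equation}\label{Theta}
\Theta_j'\ge\int_0^\pi U\,\partial_x\theta\,\psi_j\,dx-C_1M\qquad\text{on }I .
\end{equation}
We fix $\varepsilon=1/(4C_1)$, so that $C_1M|I|=m/4$. The integral in \eqref{Theta} is nonnegative, and $\Theta_1(t_0)\ge m$. Hence $\vartheta(t,2r)\ge\Theta_1(t)\ge3m/4$ on $I$.

Let $\eta=8^{-1/h}$ and $\rho=\eta r$. By \eqref{upper}, $\vartheta(t,\rho)\le m/4$. We conclude that
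\begin{equation}\label{mass}
\int_\rho^{2r}\partial_x\theta(t,x)\,dx\ge\frac m2\qquad\text{for all }t\in I .
\end{equation}

\emph{Step 2: an upper bound for the compression.} For $\rho\le x\le2r$, Lemma \ref{lemU} gives
\[
U(t,x)\ge\frac x2\cdot\frac{\rho^2}{x^2}\,W(t,\rho)\ge\frac{\eta^2r}4\,W(t,\rho).
\]
Together with \eqref{Theta} and \eqref{mass}, this yields
\[
\Theta_2'\ge\frac{\eta^2}{32}\,m\,W(t,\rho)-C_1M .
\]
On the other hand, $0\le\Theta_2\le8m$ on $I$ by \eqref{upper}. Integrating over $I$, we find
\begin{equation}\label{Wup}
\int_IW(t,\rho)\,dt\le300\,\eta^{-2}.
\end{equation}

\emph{Step 3: a lower bound for the compression.} By \eqref{mass} and $\cot r\ge1/(2r)$, condition \eqref{source} holds with $s=m/(4r)=Mr^{h-1}/4$. Take $B=r^{-h_*}$. Since $3h_*\le1$, $\alpha+2h_*\le1$ and $h<h_*$,
\[
B^2+\nu\rho^{-\alpha}B=r^{-2h_*}+\nu\eta^{-\alpha}r^{-\alpha-h_*}\le(1+\nu\eta^{-\alpha})\,r^{h-1}.
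\]
As $M\ge C_*$, condition \eqref{Bcond} holds once $C_*\ge4(1+\nu\eta^{-\alpha})/c_0$. Lemma \ref{lemstrain} and \eqref{Wup} now give
\[
\varepsilon\,r^{-(h_*-h)}\le1+300\,C_0\,\eta^{-2}\log\big(2+\nu^{-1}r^{-h_*}\big).
\]
This is false for all $r$ below a positive constant $r_0$. If $C_*>r_0^{-h}$, we have a contradiction with \eqref{rsmall}. The claim follows.
\end{proof}

It remains to show that, without thermal diffusion, condition \eqref{large} is eventually satisfied whatever the size of the data.

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\kappa=0$, the value of $\beta$ plays no role, and we take $\beta=h_*/4$, $h=h_*/2$. Suppose that $T^*=\infty$. On $[0,\pi]$ we have $\partial_t\theta=U\partial_x\theta\ge0$, with equality at both endpoints. So $\vartheta$ is nondecreasing in $t$, and $\vartheta(t,\pi)=A>0$ for all $t$. Choose $b\in(1,\pi)$ with $\vartheta(0,b)\ge3A/4$.

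Let $0<\rho\le1$. We claim that $\vartheta(t,\rho)>A/4$ for some $t$. If not, then $\int_\rho^b\partial_x\theta\,dx\ge A/2$ for all $t\ge0$. Thus \eqref{source} holds on every time interval, with $s=\frac A2\cot\frac b2$. Fix any $B>0$ satisfying \eqref{Bcond}. Letting $|I|\to\infty$ in \eqref{strain}, we get
\[
\int_0^\infty W(t,\rho)\,dt=\infty .
\]
By Lemma \ref{lemU}, $U(t,x)\ge c\,W(t,\rho)$ for $x\in[\rho,b]$, with $c=c(\rho,b)>0$. Hence
\[
\frac d{dt}\int_0^\pi\vartheta\,dx=\int_0^\pi U\,\partial_x\theta\,dx\ge\frac{cA}2\,W(t,\rho).
\]
This contradicts $\vartheta\le A$, and the claim is proved.

Now take $\rho$ so small that $\frac A4\rho^{-h}\ge C_*(1+A)$. By the claim, there is a time $t_1$ with $M(t_1)\ge C_*(1+A)$. Theorem \ref{thm2}, applied to the data $(\omega(t_1),\theta(t_1))$, contradicts $T^*=\infty$. So $T^*<\infty$, and the divergence of $\int_0^{T^*}\|\partial_xu\|_\infty\,dt$ follows from Theorem \ref{local}.
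\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} J. Chen, Singularity formation and global well-posedness for the generalized Constantin--Lax--Majda equation with dissipation, \emph{Nonlinearity} \textbf{33} (2020), 2502--2532.

\bibitem{CHH} J. Chen, T. Y. Hou, D. Huang, Asymptotically self-similar blowup of the Hou--Luo model for the 3D Euler equations, \emph{Ann. PDE} \textbf{8} (2022), Paper No. 24.

\bibitem{CHKLSY} K. Choi, T. Y. Hou, A. Kiselev, G. Luo, V. \v Sver\'ak, Y. Yao, On the finite-time blowup of a one-dimensional model for the three-dimensional axisymmetric Euler equations, \emph{Comm. Pure Appl. Math.} \textbf{70} (2017), 2218--2243.

\bibitem{CKY} K. Choi, A. Kiselev, Y. Yao, Finite time blow up for a 1D model of 2D Boussinesq system, \emph{Comm. Math. Phys.} \textbf{334} (2015), 1667--1679.

\bibitem{CV} P. Constantin, V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} \textbf{22} (2012), 1289--1321.

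\bibitem{CC} A. C\'ordoba, D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, \emph{Comm. Math. Phys.} \textbf{249} (2004), 511--528.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba, M. A. Fontelos, Formation of singularities for a transport equation with nonlocal velocity, \emph{Ann. of Math.} \textbf{162} (2005), 1377--1389.

\bibitem{DKX} T. Do, A. Kiselev, X. Xu, Stability of blowup for a 1D model of axisymmetric 3D Euler equation, \emph{J. Nonlinear Sci.} \textbf{28} (2018), 2127--2152.

\bibitem{DL} H. Dong, D. Li, On a one-dimensional $\alpha$-patch model with nonlocal drift and fractional dissipation, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 2041--2061.

\bibitem{HKR} T. Hmidi, S. Keraani, F. Rousset, Global well-posedness for a Boussinesq--Navier--Stokes system with critical dissipation, \emph{J. Differential Equations} \textbf{249} (2010), 2147--2174.

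\bibitem{HR} V. Hoang, M. Radosz, Singular solutions for nonlocal systems of evolution equations with vorticity stretching, \emph{SIAM J. Math. Anal.} \textbf{52} (2020).

\bibitem{HuLi} D. Huang, X. Li, Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model and the 1D Hou--Luo model, arXiv:2611.37084.

\bibitem{HQWW} D. Huang, X. Qin, X. Wang, D. Wei, Exact self-similar finite-time blowup of the Hou--Luo model with smooth profiles, arXiv:2308.01528.

\bibitem{JMWZ} Q. Jiu, C. Miao, J. Wu, Z. Zhang, The two-dimensional incompressible Boussinesq equations with general critical dissipation, \emph{SIAM J. Math. Anal.} \textbf{46} (2014), 3426--3454.

\bibitem{Ki} A. Kiselev, Regularity and blow up for active scalars, \emph{Math. Model. Nat. Phenom.} \textbf{5} (2010), 225--255.

\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} \textbf{167} (2007), 445--453.

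\bibitem{LR} D. Li, J. Rodrigo, Blow-up of solutions for a 1D transport equation with nonlocal velocity and supercritical dissipation, \emph{Adv. Math.} \textbf{217} (2008), 2563--2568.

\bibitem{LWXY} Q. Li, J. Wu, X. Xu, Z. Ye, Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation, arXiv:2611.08765.

\bibitem{LH} G. Luo, T. Y. Hou, Toward the finite-time blowup of the 3D axisymmetric Euler equations: a numerical investigation, \emph{Multiscale Model. Simul.} \textbf{12} (2014), 1722--1776.

\bibitem{SV} L. Silvestre, V. Vicol, On a transport equation with nonlocal drift, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 6159--6188.

\end{thebibliography}

\end{document}
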